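\documentclass{amsart}
\usepackage{amssymb,amsthm,amsmath}
\usepackage[all]{xy}

\newcommand{\C}{\mathcal{C}}
\newcommand{\Left}{\mathfrak{L}}
\newcommand{\Right}{\mathfrak{R}}
\newcommand{\Ty}{\operatorname{Ty}}
\newcommand{\Tm}{\operatorname{Tm}}
\newcommand{\Id}{\mathrm{Id}}
\newcommand{\refl}{\mathrm{refl}}
\newcommand{\type}{\mathrm{type}}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}

\begin{document}
\title[The Awodey--Warren theorem]{A Direct Proof of the Awodey--Warren Theorem on Identity Types}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\section{Introduction}

\noindent Hofmann and Streicher \cite{HS} found that the identity
types of Martin-L\"of type theory can be read as sets of isomorphisms
in a groupoid. Awodey and Warren \cite{AW} explained this in terms of
Quillen's homotopical algebra \cite{Quillen}: types are fibrations,
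identity types are path objects, and elimination is lifting. Their
main theorem says that a finitely complete category with a weak
factorization system models a form of type theory with identity types,
provided that its slices carry a functorial choice of path objects
which is stable under pullback. The lifting argument is brief. The
work lies in substitution, whose rules are equations, whereas the
corresponding laws for pullbacks hold only up to isomorphism. In
\cite{AW} isomorphic objects are identified. Later constructions which
do obtain equations \cite{Warren,BG,LW,Awodey,AH} assume more, and
they prove more.

Here we give a complete proof in three short paragraphs. It uses no
reduction to the empty context, no functoriality of path objects, no
coherence of comparison isomorphisms and no exponentials. The
substitution rules hold as equations because substitution is
composition of arrows. The hypothesis on path objects is weaker than
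that of \cite{AW}, and it is also necessary.

The simplification consists in removing machinery, and we do not claim
a new method. Presenting a type by a fibration and a map into its base
is the device of Lumsdaine and Warren \cite{LW}, who trace it to Giraud
and Voevodsky. Our treatment of terms follows Awodey \cite{Awodey}.
The theorems of those papers do not cover the categories considered
here, but an expert could extract our argument from their proofs. We
have not simplified the lifting step itself, which is that of
\cite{AW}. Section \ref{section:topics} shows that this step is forced
and compares the proofs in more detail.

\section{Type Theory}\label{section:theory}

The theory in question is the one in the appendix of \cite{AW}. It has
the structural rules, four rules for identity types, and
Beck--Chevalley rules for identity types and reflexivity terms. It has
no Beck--Chevalley rule for the eliminator, so substitution is treated
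as an explicit operation (cf.~\cite[\S4.1]{AW}). We state the rules
directly as conditions on a model. Appendix \ref{section:syntax}
translates them into the notation with variables.

\subsection{Forms of judgement}

The structural rules are expressed by Dybjer's notion of a
\emph{category with families} \cite{Dybjer}. This is a category $\C$
with a terminal object, whose objects are called \emph{contexts},
together with the following data.
\begin{enumerate}
\item A collection $\Ty(\Gamma)$ of \emph{types} for each context
  $\Gamma$, and a collection $\Tm(\Gamma,A)$ of \emph{terms} for each
  $A\in\Ty(\Gamma)$.
\item For each $\sigma:\Delta\to\Gamma$, operations taking
  $A\in\Ty(\Gamma)$ to $A[\sigma]\in\Ty(\Delta)$ and
  $a\in\Tm(\Gamma,A)$ to $a[\sigma]\in\Tm(\Delta,A[\sigma])$. They
  respect identities and composition strictly.
\item For each $A\in\Ty(\Gamma)$, a \emph{projection}
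  $\pi_A:\Gamma.A\to\Gamma$ and a term $v_A$ of $A[\pi_A]$, such that
  $\tau\mapsto(\pi_A\tau,v_A[\tau])$ is a bijection from maps
  $\Delta\to\Gamma.A$ to pairs $(\sigma,a)$ with
  $\sigma:\Delta\to\Gamma$ and $a\in\Tm(\Delta,A[\sigma])$.
\end{enumerate}
We write a map into $\Gamma.A$ as the corresponding pair. By (3), the
terms of $A$ correspond to the sections of $\pi_A$. Definitional
equality is interpreted as equality.

\subsection{Identity types}

The \emph{formation} and \emph{introduction} rules ask, for
$A\in\Ty(\Gamma)$ and terms $a,b$ of $A$, for a type
$\Id_A(a,b)\in\Ty(\Gamma)$ and a term $\refl_A(a)$ of $\Id_A(a,a)$.
The \emph{Beck--Chevalley} rules are
\begin{equation}\label{eq:bc}
  \Id_A(a,b)[\sigma]=\Id_{A[\sigma]}(a[\sigma],b[\sigma]),\qquad
  \refl_A(a)[\sigma]=\refl_{A[\sigma]}(a[\sigma]).
\end{equation}
Let $\Gamma_A$ be the context $(\Gamma,\,x:A,\,y:A,\,z:\Id_A(x,y))$,
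obtained by three applications of (3). By (3) and \eqref{eq:bc}, a map
$\Delta\to\Gamma_A$ is a quadruple $(\sigma,a,b,w)$, where $a,b$ are
terms of $A[\sigma]$ and $w$ is a term of $\Id_{A[\sigma]}(a,b)$.
Moreover, there is a map
\[
  \rho_A:\Gamma.A\longrightarrow\Gamma_A,\qquad
  \rho_A\circ(\sigma,a)=\bigl(\sigma,a,a,\refl_{A[\sigma]}(a)\bigr).
\]
The \emph{elimination} rule asks, for each $D\in\Ty(\Gamma_A)$ and each
term $d$ of $D[\rho_A]$, for a term $J(D,d)$ of $D$. The
\emph{conversion} rule is
\[
  J(D,d)[\rho_A]=d.
\]
A \emph{model} is a category with families with all of this structure.

\section{Homotopy Theoretic Models}\label{section:models}

We allow collections of types to be proper classes, and we use the
axiom of choice to select pullbacks, path objects and fillers.

\subsection{Weak factorization systems}

A \emph{weak factorization system} on $\C$ is a pair
$(\Left,\Right)$ of classes of maps with two properties. Every map is a
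map in $\Left$ followed by a map in $\Right$. Also, $\Left$ consists of
the maps with the left lifting property against $\Right$, and $\Right$
of the maps with the right lifting property against $\Left$. We call
the members of $\Right$ \emph{fibrations}. They are closed under
composition and pullback, and both classes are invariant under
isomorphism. In a model category we take $\Left$ to be the acyclic
cofibrations.

\subsection{Path objects}

Let $\C$ be finitely complete, with a weak factorization system. A
\emph{path object} for a fibration $q:E\to V$ is a factorization
\begin{equation}\label{eq:path}
  E\xrightarrow{\ r\ }P\xrightarrow{\ p\ }E\times_V E
\end{equation}
of the diagonal with $r\in\Left$ and $p\in\Right$. We regard it as a
diagram over $V$, and call it \emph{stable} if its pullback along each
$f:\Gamma\to V$ is again a path object. Since $f^*p$ is always a
fibration, this just says that
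\[
  f^*r:\Gamma\times_V E\longrightarrow\Gamma\times_V P
\]
belongs to $\Left$. This is the weak stability of \cite{LW}.

\subsection{The interpretation}

Following the slogan of \cite{AW}, we say that a model has
\emph{fibrations as types} if its category of contexts is $\C$ and its
projections $\pi_A$ are, up to isomorphism, exactly the fibrations.
Closed types then give the fibrant objects, iterated extensions give
chains of fibrations, and terms give sections.

\begin{theorem}\label{theorem:main}
  Let $\C$ be a finitely complete category with a weak factorization
  system, and choose a stable path object for each fibration, assuming
  that one exists. Then $\C$ carries a model with fibrations as types,
  whose identity types are pullbacks of the chosen path objects.
\end{theorem}

\begin{proof}
  Define a type in context $\Gamma$ to be a pair $A=(q,f)$ of a
  fibration $q:E\to V$ and a map $f:\Gamma\to V$. A term of $A$ is a
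  map $a:\Gamma\to E$ with $qa=f$. Put
  \[
    A[\sigma]=(q,f\sigma),\qquad a[\sigma]=a\sigma,\qquad
    \Gamma.A=\Gamma\times_V E,
  \]
  with $\pi_A$ and $v_A$ the two projections. Condition (2) holds by
  the category axioms, and (3) is the universal property of the
  pullback. Each $\pi_A$ is a fibration, and each fibration $q$ is
  isomorphic to $\pi_{(q,1)}$.

  With \eqref{eq:path} the path object chosen for $q$, put
  \[
    \Id_A(a,b)=(p,\langle a,b\rangle),\qquad \refl_A(a)=ra.
  \]
  The first is a type because $p$ is a fibration, and the second is a
  term of $\Id_A(a,a)$ because $pra=\langle a,a\rangle$. Substitution
  leaves $q$ unchanged, and hence also $p$ and $r$. So \eqref{eq:bc}
  reduces to $\langle a,b\rangle\sigma=\langle a\sigma,b\sigma\rangle$
  and $(ra)\sigma=r(a\sigma)$.

  A map into $\Gamma_A$ is a quadruple $(\sigma,a,b,w)$ with
  $qa=qb=f\sigma$ and $pw=\langle a,b\rangle$. Since $w$ determines $a$
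  and $b$, this is just a map $(\sigma,w)$ into $\Gamma\times_V P$.
  Thus $\Gamma_A\cong\Gamma\times_V P$. Under this isomorphism the
  projection forgetting $w$ is $f^*p$, and
  $\rho_A:(\sigma,a)\mapsto(\sigma,ra)$ is $f^*r$, which lies in
  $\Left$. Now a type $D=(q',g)$ over $\Gamma_A$ with a term $d$ of
  $D[\rho_A]$ is, by definition, a commutative square
  \[
    \xymatrix@C=3.5em{
      \Gamma.A\ar[r]^{d}\ar[d]_{\rho_A} & E'\ar[d]^{q'}\\
      \Gamma_A\ar[r]_{g}\ar@{-->}[ur]^{J} & V'
    }
  \]
  with $q'$ a fibration. Let $J(D,d)$ be a filler $J$. The equation
  $q'J=g$ is elimination, and $J\rho_A=d$ is conversion.
\end{proof}

The theorem of Awodey and Warren is a special case. A path object
consists of a factorization, so the isomorphisms in their hypothesis
are isomorphisms of factorizations.

\begin{corollary}[{\cite[Theorem 3.1]{AW}}]
  Let $\C$ be finitely complete with a weak factorization system.
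  Suppose that $\C$ and its slices have a functorial choice $(-)^I$ of
  path objects, with $f^*(E^I)\cong(f^*E)^I$ for all fibrations
  $E\to V$ and maps $f:\Gamma\to V$. Then $\C$ carries a model with
  fibrations as types. In it, the identity type of each
  $A\in\Ty(\Gamma)$ is, up to isomorphism, the path object
  $(\Gamma.A)^I$ over $\Gamma$.
\end{corollary}

\begin{proof}
  The isomorphisms show that each $E^I$ is stable. For $A=(q,f)$,
  Theorem \ref{theorem:main} then gives
  $\Gamma_A\cong f^*(E^I)\cong(\Gamma.A)^I$, compatibly with the
  factorizations.
\end{proof}

The examples of \cite{AW} are groupoids and the simplicial model
categories whose cofibrations are the monomorphisms. Since we need only
stability, they can be treated together and without enrichment. The
argument is a standard one, going back to Brown \cite{Brown} and used
for identity types by Shulman \cite{Shulman}.

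\begin{corollary}
  A model category in which split monomorphisms are cofibrations
  carries a model with fibrations as types.
\end{corollary}

\begin{proof}
  Take any path object \eqref{eq:path}, and let $s:P\to E$ be the first
  component of $p$. It is a fibration, being $p$ followed by a pullback
  of $q$. Since $sr=1$, it is acyclic. Each $f^*s$ is a pullback of $s$
  and so is an acyclic fibration. Its section $f^*r$ is therefore a
  weak equivalence and a split monomorphism, hence an acyclic
  cofibration.
\end{proof}

\section{Additional Topics}\label{section:topics}

We finish by showing that the hypothesis cannot be weakened and by
comparing the proof with earlier ones. Nothing above depends on this
section.

\subsection{The necessity of stability}

The first half of the next proof is an observation of Gambino and
Garner \cite{GG}. North \cite{North} gives a related characterization
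for a stronger elimination rule.

\begin{proposition}
  Let $\C$ be finitely complete with a weak factorization system. If
  $\C$ carries a model with fibrations as types, then every fibration
  has a stable path object.
\end{proposition}

\begin{proof}
  Consider a commutative square from $\rho_A$ to a fibration, which we
  may take to be a projection $\pi_B:W.B\to W$. It consists of a map
  $g:\Gamma_A\to W$ and a map $(g\rho_A,d):\Gamma.A\to W.B$, where $d$
  is a term of $B[g][\rho_A]$. By conversion,
  $\bigl(g,J(B[g],d)\bigr)$ is a filler. Hence every $\rho_A$ lies in
  $\Left$.

  For $A\in\Ty(V)$, it follows that $\rho_A$ and the projection
  $V_A\to V.A.A[\pi_A]$ form a path object for $\pi_A$. Given
  $f:\Gamma\to V$, the description of maps by pairs and quadruples
  gives $\Gamma.A[f]\cong f^*(V.A)$ and $\Gamma_{A[f]}\cong f^*(V_A)$.
  These isomorphisms identify $f^*\rho_A$ with $\rho_{A[f]}$, which
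  lies in $\Left$.
\end{proof}

So the one fact about path objects on which the lifting step rests
holds in every model with fibrations as types. It is not automatic,
even in a model category.

\begin{proposition}
  There is a model category with a fibration that has no stable path
  object.
\end{proposition}

\begin{proof}
  Take the commutative algebras over a field $k$, with the surjections
  as fibrations. Factoring $R\to S$ through the polynomial algebra
  $R[x_y:y\in S]$ gives a weak factorization system, and declaring all
  maps to be weak equivalences gives a model structure. If $R\to S$ is
  in $\Left$, then $S$ is a retract of this polynomial $R$-algebra, and
  hence a projective $R$-module.

  Let $q:E=k[t]/(t^2)\to k$ be the augmentation, and take any path
  object \eqref{eq:path}. Let $K$ be the kernel of the first component
  $s$ of $p$. It is nonzero, since $(0,t)$ is in the image of $p$. Put
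  $R=E\times_k E$, a local ring. The map $q^*r:R\to E\times_k P$ has
  the retraction $q^*s$, whose kernel $0\times K$ is thus a direct
  summand of the $R$-module $E\times_k P$. If $q^*r$ were in $\Left$,
  this summand would be projective. It would then be free, as
  projective modules over local rings are free \cite{Kaplansky}. But it
  is nonzero and is annihilated by the nonzero element $(t,0)$ of $R$.
\end{proof}

\subsection{Earlier proofs and the coherence condition}

The proof in \cite{AW} passes to the empty context by slicing and
models substitution up to isomorphism. It leaves the Beck--Chevalley
rules to the stability hypothesis. The proof above is of similar
length, works in an arbitrary context, and verifies the structural and
Beck--Chevalley rules as equations.

The later constructions also make $J$ commute with substitution in
$\Gamma$, and each uses further structure to do so. Warren
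\cite{Warren} starts from coherent identity types and applies
B\'enabou's splitting. Van den Berg and Garner \cite{BG} equip the
factorization system with functorial choices of fillers. Lumsdaine and
Warren \cite{LW} and Awodey \cite{Awodey} use exponentials to form a
generic elimination problem. Awodey and Hua \cite{AH} use an interval
and a normal path lifting operation. See also Bocquet's analysis of
generic contexts \cite{Bocquet}. None of this structure is needed for
the theorem of \cite{AW}: formation and introduction bind no variables,
so the fibre product $E\times_V E$ suffices to make them stable.

Like \cite{AW}, we do not assert that $J$ commutes with substitution
in $\Gamma$. It does so up to an identity term, as noted there. Indeed,
substituting into $J(D,d)$ and applying $J$ to the substituted data give
two terms with the same restriction $d'$ along $\rho_{A[\sigma]}$. The
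identity type between them therefore restricts to $\Id(d',d')$, and
elimination applied to $\refl(d')$ inhabits it.

\appendix

\section{The Syntax of Type Theory}\label{section:syntax}

With variables, and with an ambient context $\Gamma$ understood, the
rules for identity types are
\begin{gather*}
  \frac{a:A\qquad b:A}{\Id_A(a,b)\ \type}
  \qquad\qquad
  \frac{a:A}{\refl_A(a):\Id_A(a,a)}
  \\[2ex]
  \frac{
    \begin{array}{c}
      x:A,\ y:A,\ z:\Id_A(x,y)\vdash D(x,y,z)\ \type\\
      x:A\vdash d(x):D(x,x,\refl_A(x))\qquad w:\Id_A(a,b)
    \end{array}}
  {J_{A,D}(d,a,b,w):D(a,b,w)}
\end{gather*}
together with $J_{A,D}(d,a,a,\refl_A(a))=d(a)$ and the equations
\eqref{eq:bc}. In a model as defined in Section \ref{section:theory},
interpret $J_{A,D}(d,a,b,w)$ as $J(D,d)[(1,a,b,w)]$. This is a term of
$D[(1,a,b,w)]$, as required. Since
$(1,a,a,\refl_A(a))=\rho_A\circ(1,a)$, we have
\[
  J(D,d)[(1,a,a,\refl_A(a))]=J(D,d)[\rho_A][(1,a)]=d[(1,a)],
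\]
which is the conversion rule in this notation.

\end{document}
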